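\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{define}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\tilt}{tilt}
\DeclareMathOperator{\silt}{silt}
\DeclareMathOperator{\pd}{proj.dim}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}
\title{Tilting and $\tau$-tilting modules over algebras of infinite dominant dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

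\begin{abstract}
We prove two main results. The first says that the self-orthogonal $\tau$-tilting conjecture is false, even for symmetric algebras. The second says that, for every algebra $E$ over a suitable field, there is an algebra of infinite dominant dimension whose tilting modules are classified by the silting complexes of $E$ in non-positive degrees. Both start from OpenAI's counterexample to Tachikawa's second conjecture. The second follows from a reduction theorem, valid in every characteristic, which extends Yamaura's bijection for Harada algebras to higher projective dimension. There the Catalan numbers are replaced by Fuss--Catalan numbers.
\end{abstract}

\maketitle

\section{Main results}

An algebra is $1$-Gorenstein if the injective hull of its regular module is projective. Quasi-Frobenius algebras and Harada algebras are examples. Yamaura \cite{Y} classified the tilting modules of projective dimension at most one over a Harada algebra by passing to a factor algebra. Iyama and Zhang \cite{IZ} treated all $1$-Gorenstein algebras in this way, using the $\tau$-tilting modules of Adachi, Iyama and Reiten \cite{AIR}. We study two questions raised by this development. Does the vanishing of self-extensions distinguish tilting modules among $\tau$-tilting modules? What happens to the classification in higher projective dimension?

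We write $|X|$ for the number of pairwise nonisomorphic indecomposable direct summands of a module $X$, and $\tau$ for the Auslander--Reiten translation.

\begin{define}
Let $R$ be an algebra and $T$ an $R$-module.
\begin{enumerate}
\item $T$ is \emph{self-orthogonal} if $\Ext^i_R(T,T)=0$ for all $i>0$.
\item $T$ is a \emph{tilting module} if it is self-orthogonal, $\pd T<\infty$, and there is an exact sequence $0\to R\to T_0\to\cdots\to T_r\to0$ with all $T_i\in\add T$.
\item $T$ is a \emph{$\tau$-tilting module} if $\Hom_R(T,\tau T)=0$ and $|T|=|R|$.
\end{enumerate}
\end{define}

Zhang \cite{Z} asked whether every self-orthogonal $\tau$-tilting module is a tilting module of projective dimension at most one. This assertion is called the \emph{self-orthogonal $\tau$-tilting conjecture} in \cite{CLZZ}. Zhang and Zhou \cite{ZZ} showed that it would follow from the finitistic dimension conjecture, and record it as still open after the recent counterexamples to the homological conjectures.

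We use one of these counterexamples. Let $k_0=\mathbb F_2(q,H_1,H_2)$ be the rational function field in three variables over $\mathbb F_2$.

\begin{thm}[OpenAI \cite{O}]\label{input}
Over every extension field of $k_0$, there is a finite dimensional symmetric algebra with a finite dimensional nonprojective self-orthogonal module.
\end{thm}

Only this statement is needed, and none of the construction behind it. Our first main result disproves the conjecture above.

\begin{thm}\label{main1}
Assume $K\supset k_0$. There are a symmetric $K$-algebra $A$ and a self-orthogonal $\tau$-tilting $A$-module which is not faithful and has infinite projective dimension. It has exactly one nonprojective indecomposable direct summand.
\end{thm}

This is proved in Section 2. We show there that, over any algebraically closed field, the self-orthogonal $\tau$-tilting conjecture for symmetric algebras is equivalent to Tachikawa's second conjecture for symmetric algebras.

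To state the other main result, let $\per R$ be the homotopy category of bounded complexes of finitely generated projective $R$-modules. We identify a module of finite projective dimension with its projective resolution. For $X,Y\in\per R$ we write
\[
X\geq Y\quad\Longleftrightarrow\quad \Hom(X,Y[i])=0\ \text{ for all } i>0 .
\]
A complex $X$ is \emph{silting} if $X\geq X$ and the thick subcategory $\thick X$ generated by $X$ is $\per R$. The relation $\geq$ is a partial order on the isomorphism classes of basic silting complexes \cite{AI}. It is well known that a module of finite projective dimension is tilting if and only if it is silting.

For $1\leq d\leq\infty$, we denote by $\tilt_dR$ the poset of basic tilting modules of projective dimension at most $d$. We denote by $\silt_dR$ the poset of basic silting complexes isomorphic to a complex with terms in degrees $i$ with $-d\leq i\leq0$. Thus $\tilt_\infty R$ consists of all basic tilting modules.

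Recall that $R$ has \emph{infinite dominant dimension} if every term of the minimal injective resolution of $R$ is projective. Such an algebra is $n$-Gorenstein in the sense of Auslander for every $n$.

\begin{thm}\label{main2}
Assume $K\supset k_0$. For every $K$-algebra $E$, there are an algebra $R$ of infinite dominant dimension and a surjection $R\to E$ such that $-\Lt_RE$ induces an isomorphism of posets
\[
\tilt_\infty R\xrightarrow{\ \sim\ }\silt_\infty E .
\]
It restricts to an isomorphism $\tilt_dR\simeq\silt_dE$ for every $d\geq1$.
\end{thm}

Every silting complex of $E$ has a shift in $\silt_\infty E$. Hence classifying tilting modules over algebras of infinite dominant dimension is as hard as classifying silting complexes over arbitrary algebras. For the upper triangular matrix algebra $E=\mathrm T_{n-1}(K)$ the answer is explicit.

\begin{cor}\label{count}
Assume $K\supset k_0$ and $n\geq2$. There is an algebra of infinite dominant dimension which, for every $d\geq1$, has exactly
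\[
\frac1{dn+1}\binom{(d+1)n}{n}
\]
basic tilting modules of projective dimension at most $d$.
\end{cor}

In Section 3 we prove a general reduction theorem, which does not depend on Theorem \ref{input}. We deduce Theorem \ref{main2} from it in Section 4. In Section 5 we prove Corollary \ref{count} and apply the reduction theorem to Harada algebras. For $d>1$ that application needs additional hypotheses, so we do not classify all tilting modules over an arbitrary Harada algebra.

Throughout, $K$ is an algebraically closed field, algebras are finite dimensional over $K$, and modules are finitely generated right modules unless stated otherwise. We put $D=\Hom_K(-,K)$ and $\otimes=\otimes_K$.

\section{Proof of Theorem \ref{main1}}

In this section $F$ is a symmetric algebra with symmetrizing form $t:F\to K$, and $M$ is an indecomposable nonprojective self-orthogonal $F$-module. We first enlarge $F$ to a symmetric algebra $A$ with one more simple module, and then construct the $\tau$-tilting module.

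The algebra $A$ is an idempotent subalgebra of a mirror-reflective algebra of Chen, Fang and Xi \cite{CFX}, who related Tachikawa's conjecture to stratifying ideals. Lemmas \ref{symmetric} and \ref{resolution} adapt their idea, and we prove both directly.

We write $(-)^*=\Hom_F(-,F)$ and put
\[
G:=F\oplus M,\qquad L:=\End_F(M),\qquad \Delta:=G\otimes_FG^* .
\]
We extend each element of $L$ to an endomorphism of $G$ which vanishes on $F$. On $A:=L\oplus\Delta$ we extend the multiplication of $L$ by
\[
l(x\otimes\varphi)=l(x)\otimes\varphi,\qquad
(x\otimes\varphi)l=x\otimes\varphi l,\qquad
(x\otimes\varphi)(y\otimes\psi)=x\varphi(y)\otimes\psi .
\]
This multiplication is associative. Let $p:G\to F$ be the projection and put $\varepsilon:=1_F\otimes p$. Then $\varepsilon$ and $1_L$ are orthogonal idempotents whose sum is the identity of $A$. The corresponding decomposition is
\begin{equation}\label{peirce}
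A=\begin{pmatrix}F&M^*\\ M&L\oplus(M\otimes_FM^*)\end{pmatrix}.
\end{equation}
In particular,
\[
\varepsilon A\varepsilon\simeq F,\qquad A\varepsilon\simeq G,\qquad \varepsilon A\simeq G^*,\qquad A\varepsilon A=\Delta,\qquad A/A\varepsilon A\simeq L .
\]

\begin{lemma}\label{symmetric}
The algebra $A$ is symmetric, and $|A|=|\varepsilon A|+1$.
\end{lemma}

\begin{proof}
Define a linear form $s:A\to K$ by $s(L)=0$ and $s(x\otimes\varphi)=t(\varphi(x))$. It is well defined because $t$ is symmetric. We have
\begin{gather*}
s\bigl(l(x\otimes\varphi)\bigr)=t(\varphi l(x))=s\bigl((x\otimes\varphi)l\bigr),\\
s\bigl((x\otimes\varphi)(y\otimes\psi)\bigr)=t(\psi(x)\varphi(y))=s\bigl((y\otimes\psi)(x\otimes\varphi)\bigr).
\end{gather*}
Hence $s(ab)=s(ba)$ for all $a,b\in A$.

We check that the pairing $s(ab)$ is nondegenerate, using \eqref{peirce}. On $F$ it is the pairing given by $t$. It pairs $M$ and $M^*$ perfectly, since $\varphi\mapsto t\varphi$ is an isomorphism $M^*\simeq DM$ of left $F$-modules. It pairs $L$ and $M\otimes_FM^*$ perfectly, since
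\[
D(M\otimes_FM^*)\simeq\Hom_F(M,D(M^*))\simeq L .
\]
As it vanishes on $L\times L$, it is nondegenerate on $L\oplus(M\otimes_FM^*)$. Thus $A$ is symmetric.

The algebra $A/A\varepsilon A\simeq L$ is local. So exactly one simple $A$-module is annihilated by $\varepsilon$, which gives the last assertion.
\end{proof}

We regard $L$ as a left $A$-module, so that $DL$ is a right $A$-module annihilated by $\varepsilon$.

\begin{lemma}\label{resolution}
The following hold.
\begin{enumerate}
\item In the minimal injective resolution $0\to DL\to I^0\to I^1\to\cdots$ over $A$, we have $I^i\in\add\varepsilon A$ for all $i\geq1$.
\item The $A$-module $DL$ is indecomposable, noninjective and self-orthogonal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $F$ is self-injective and $G^*\simeq DG$, we have
\[
D\Tor^F_i(G,G^*)\simeq\Ext^i_F(G,G)=0\qquad(i>0).
\]
Therefore $A\varepsilon\otimes_F-$ takes a projective resolution of the left $F$-module $\varepsilon A$ to a projective resolution of the left $A$-module $\Delta$, with all terms in $\add A\varepsilon$. We splice this with $0\to\Delta\to A\to L\to0$ and apply $D$. The result is an injective resolution of $DL$ whose terms in positive degrees lie in $\add D(A\varepsilon)$. By Lemma \ref{symmetric}, $D(A\varepsilon)\simeq\varepsilon A$. The minimal resolution is a direct summand of this one.

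(2) The module $DL$ is indecomposable because $L$ is local. Since
\[
\Hom_A(DL,D(A\varepsilon))\simeq D\bigl((DL)\varepsilon\bigr)=0,
\]
it is self-orthogonal by (1).

Suppose that $DL$ is injective. Then $L$ is a projective left $A$-module, and hence so is $\Delta$. As $\Delta$ is generated by $A\varepsilon$, it lies in $\add A\varepsilon$. Therefore $\varepsilon\Delta\simeq G^*\simeq DG$ is a projective left $F$-module. Then $M$ is injective, hence projective, a contradiction.
\end{proof}

Let $N:=\Omega^{-2}(DL)$ be the cokernel of $I^0\to I^1$, and put
\[
T:=\varepsilon A\oplus N .
\]
Up to multiplicities, $T$ is the degree zero cohomology of an Okuyama--Rickard complex; see \cite{AI}.

\begin{prop}\label{tau}
$T$ is a self-orthogonal $\tau$-tilting $A$-module. It is not faithful, and $\pd T=\infty$.
\end{prop}

\begin{proof}
The cosyzygy functor is an autoequivalence of the stable category of $A$. By Lemma \ref{resolution} (2), $N$ is therefore indecomposable, nonprojective and self-orthogonal. Since $\varepsilon A$ is projective and injective, $T$ is self-orthogonal. By Lemma \ref{symmetric}, $|T|=|A|$.

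Since $A$ is symmetric, $\tau=\Omega^2$ \cite{ARS}. Hence $\tau T\simeq DL$. By Lemma \ref{resolution} (1), $T$ is a factor module of a module in $\add\varepsilon A$. Moreover $\Hom_A(\varepsilon A,DL)=(DL)\varepsilon=0$. Thus $\Hom_A(T,\tau T)=0$, and $T$ is $\tau$-tilting.

Over a self-injective algebra, a nonprojective module has infinite projective dimension, and a faithful module has every indecomposable projective module as a direct summand. The module $T$ has only $|A|-1$ of them.
\end{proof}

Now we prove Theorem \ref{main1}.

\begin{proof}
Take $F$ as in Theorem \ref{input}, and let $M$ be a nonprojective indecomposable direct summand of the module given there. Then Lemma \ref{symmetric} and Proposition \ref{tau} give the assertion.
\end{proof}

The construction makes no assumption on $K$, so it also gives the following.

\begin{cor}
For any algebraically closed field $K$, the following are equivalent.
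\begin{enumerate}
\item Every self-orthogonal module over a symmetric $K$-algebra is projective.
\item Every self-orthogonal $\tau$-tilting module over a symmetric $K$-algebra is a tilting module.
\end{enumerate}
\end{cor}

\begin{proof}
A projective $\tau$-tilting module is a progenerator, so (1) implies (2). The converse follows from Proposition \ref{tau}.
\end{proof}

\section{Reduction to factor algebras}

In this section $R$ is an algebra, $e\in R$ is an idempotent, and $I$ is an ideal containing $ReR$. We put $\ov R:=R/I$, and $\ov X:=X\Lt_R\ov R$ for $X\in\per R$. Note that $\ov{eR}=0$. We consider the $R$-bimodules
\[
N_0:=I/ReR,\qquad N_1:=\Ker(Re\otimes_{eRe}eR\to R),\qquad N_j:=\Tor^{eRe}_{j-1}(Re,eR)\quad(j\geq2).
\]

\begin{define}\label{cond}
Let $1\leq d\leq\infty$. We say that $(R,e,I)$ satisfies $(\mathrm C_d)$ if the following hold.
\begin{enumerate}
\item $eR$ is injective, and the first $d$ terms of the minimal injective resolution of $R$ lie in $\add eR$.
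\item For $0\leq j<d$, the bimodule $N_j$ is zero or has a finite filtration whose factors are isomorphic to $\ov R$.
\item The surjection $(1-e)R(1-e)\to\ov R$ has a section which is an algebra homomorphism.
\end{enumerate}
\end{define}

Clearly $(\mathrm C_d)$ implies $(\mathrm C_{d'})$ for $d'\leq d$.

\begin{thm}\label{reduction}
Assume $(\mathrm C_d)$. Sending $T$ to the basic complex with the same additive closure as $\ov T$ gives an isomorphism of posets
\[
\tilt_dR\xrightarrow{\ \sim\ }\silt_d\ov R .
\]
\end{thm}

For $d=1$ and $I=ReR$ this is contained in \cite{IZ}, where no section is needed. The proof combines the idea of silting reduction \cite{AI,IY} with a filtration argument in the spirit of \cite{EJR}. We assume $(\mathrm C_d)$ in the next three lemmas.

\begin{lemma}\label{module}
Let $X\in\per R$ have terms in degrees between $-d$ and $0$. If $X\geq eR$, then $H^i(X)=0$ for all $i\neq0$.
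\end{lemma}

\begin{proof}
Otherwise, take the largest $j>0$ such that $V:=H^{-j}(X)\neq0$. Truncation gives a nonzero morphism $V[j]\to X$ in the derived category.

Since $eR$ is injective, $\Hom_R(V,eR)\simeq\Hom(X,eR[j])=0$. By Definition \ref{cond} (1), we obtain $\Ext^i_R(V,R)=0$ for all $i<d$. Hence each term $X^{-l}$ of $X$ satisfies
\[
\Hom(V[j],X^{-l}[l])=\Ext_R^{l-j}(V,X^{-l})=0 .
\]
As $X$ is an iterated extension of the $X^{-l}[l]$, we have $\Hom(V[j],X)=0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{order}
Let $X$ and $Y$ be $R$-modules of finite projective dimension at most $d$. Then $X\geq Y$ if and only if $\ov X\geq\ov Y$.
\end{lemma}

\begin{proof}
For a complex $W$ of $R$-bimodules, put
\[
h^i(W):=\Hom(X,Y\Lt_RW[i]),
\]
where $\Hom$ is taken in the derived category of $R$. Then $h^i(R)=\Ext^i_R(X,Y)$. By adjunction, $h^i(\ov R)=\Hom(\ov X,\ov Y[i])$, which vanishes for large $i$.

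We define a complex $C$ of bimodules by the triangle
\[
Re\Lt_{eRe}eR\longrightarrow R\longrightarrow C\longrightarrow .
\]
The object $Ye\Lt_{eRe}eR$ is represented by a complex of modules in $\add eR$ in non-positive degrees. Since $X$ is perfect and $X\geq eR$, it follows that $h^i(Re\Lt_{eRe}eR)=0$ for $i>0$. Hence
\begin{equation}\label{extC}
\Ext^i_R(X,Y)\simeq h^i(C)\qquad(i>0).
\end{equation}

The cohomology of $C$ is $R/ReR$ in degree $0$, is $N_j$ in degree $-j$ for $j\geq1$, and vanishes in positive degrees. So there is a triangle
\begin{equation}\label{triC}
C'\longrightarrow C\longrightarrow\ov R\longrightarrow
\end{equation}
in which $C'$ has cohomology $N_j$ in degree $-j$ for $j\geq0$, and none in positive degrees.

We claim that if $s\geq0$ and $h^i(\ov R)=0$ for all $i>s$, then $h^i(C')=0$ for all $i>s$. Put $p:=\pd X\leq d$. By Definition \ref{cond} (2), $C'$ is an iterated extension of finitely many complexes $\ov R[j]$ with $j\geq0$ and one complex $W$ with cohomology in degrees at most $-p$. For $i>s$ we have $h^i(\ov R[j])=0$. We also have $h^i(W)=0$ for $i>0$, because $Y\Lt_RW[i]$ has cohomology in degrees less than $-p$. This proves the claim.

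If $\ov X\geq\ov Y$, we apply the claim with $s=0$. Then \eqref{triC} and \eqref{extC} give $X\geq Y$. Otherwise, let $s>0$ be the largest integer with $h^s(\ov R)\neq0$. By the claim, \eqref{triC} gives an exact sequence
\[
h^s(C)\longrightarrow h^s(\ov R)\longrightarrow h^{s+1}(C')=0 .
\]
Hence $\Ext^s_R(X,Y)\neq0$ by \eqref{extC}.
\end{proof}

The section in Definition \ref{cond} (3) makes $(1-e)R$ an $(\ov R,R)$-bimodule. We obtain a triangle functor
\[
\Psi:=-\otimes_{\ov R}(1-e)R:\per\ov R\longrightarrow\per R
\]
with $\ov{\Psi(Z)}\simeq Z$.

\begin{lemma}\label{lift}
Let $Z\in\per\ov R$ have terms in degrees between $-d$ and $0$. There is an $R$-module $X$ of finite projective dimension at most $d$ such that $\ov X\simeq Z$ and $\Psi(Z)\in\thick(X\oplus eR)$.
\end{lemma}

\begin{proof}
We start with the complex $X=\Psi(Z)$. Suppose that $X\geq eR$ fails, and take the largest $i>0$ with $\Hom(X,eR[i])\neq0$. Then $i\leq d$. A basis of this space gives a triangle
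\[
Q[i-1]\longrightarrow X'\longrightarrow X\longrightarrow Q[i]
\]
with $Q\in\add eR$, such that every morphism $X\to eR[i]$ factors through $Q[i]$. The long exact sequence shows that $\Hom(X',eR[l])=0$ for all $l\geq i$. Moreover $X'$ has terms in degrees between $-d$ and $0$, and
\[
\ov{X'}\simeq\ov X,\qquad \thick(X'\oplus eR)=\thick(X\oplus eR).
\]
We replace $X$ by $X'$. After finitely many steps we have $X\geq eR$, and then $X$ is a module by Lemma \ref{module}.
\end{proof}

Now we prove Theorem \ref{reduction}.

\begin{proof}
Let $T\in\tilt_dR$. Then $\ov T\geq\ov T$ by Lemma \ref{order}. Since $R\in\thick T$, we have $\ov R\in\thick\ov T$. Thus $\ov T$ is silting, and its terms lie in degrees between $-d$ and $0$. So the map is well defined. By Lemma \ref{order} it preserves and reflects the partial order. In particular it is injective.

Let $Z\in\silt_d\ov R$. We take $X$ as in Lemma \ref{lift} and put $T:=X\oplus eR$. Then $\ov T\simeq Z$, so $T$ is self-orthogonal by Lemma \ref{order}. The subcategory $\thick T$ contains $eR$ and $\Psi(Z)$. As $\ov R\in\thick Z$, it also contains $\Psi(\ov R)=(1-e)R$. Hence $T$ is a tilting module, and its basic form is sent to $Z$.
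\end{proof}

\section{Proof of Theorem \ref{main2}}

We construct a triple satisfying $(\mathrm C_d)$ with a prescribed factor algebra $E$. Let
\[
B:=\begin{pmatrix}E&DE\\ DE&E\end{pmatrix},\qquad f:=\begin{pmatrix}1&0\\0&0\end{pmatrix},
\]
where the product of any two off-diagonal entries is zero. This is the two-fold trivial extension of $E$. It is self-injective, and $fBf=E$.

Let $F$ be a self-injective algebra and $M$ an indecomposable nonprojective $F$-module. We put
\[
H:=F\otimes B,\qquad U:=M\otimes fB,\qquad R:=\End_H(H\oplus U).
\]
The algebra $H$ is self-injective. Let $e\in R$ be the projection onto $H$. Then
\[
(1-e)R(1-e)=\End_F(M)\otimes E,\qquad R/ReR=\underline{\End}_F(M)\otimes E .
\]
The stable endomorphism algebra $\underline{\End}_F(M)$ is nonzero and local, with residue field $K$. Hence we have a surjection $R\to E$. Let $I$ be its kernel.

\begin{prop}\label{realize}
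Let $1\leq d\leq\infty$, and assume that $\Ext^i_F(M,M)=0$ for all integers $i$ with $1\leq i\leq d-2$. Then $(R,e,I)$ satisfies $(\mathrm C_d)$.
\end{prop}

\begin{proof}
We put $V:=H\oplus U$ and check the three conditions of Definition \ref{cond}.

(1) We have $eR=\Hom_H(V,H)$ and $D(Re)\simeq\Hom_H(V,DH)$. Since $\add H=\add DH$, the module $eR$ is injective. As $fB$ is projective, the K\"unneth formula gives
\[
\Ext^i_H(V,V)\simeq\Ext^i_F(M,M)\otimes E\qquad(i>0).
\]
We apply $\Hom_H(V,-)$ to an injective resolution of $V$. This gives a complex $0\to R\to I^0\to I^1\to\cdots$ with all $I^i\in\add eR$. It is exact at $R$ and at $I^i$ for $i\leq d-2$, which proves (1).

(2) Write $U^*:=\Hom_H(U,H)$ and $M^*:=\Hom_F(M,F)$. The cohomology of the cone of $Re\Lt_{eRe}eR\to R$ is annihilated by $e$ on both sides. Multiplying by $1-e$ on both sides, we see that it equals the cohomology of the cone of
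\[
U\Lt_HU^*\longrightarrow\End_H(U).
\]
We have $U^*\simeq M^*\otimes Bf$ and $fB\Lt_BBf\simeq E$. So this morphism is obtained by applying $-\otimes E$ to
\[
M\Lt_FM^*\longrightarrow\End_F(M).
\]
Consequently each $N_j$ has the form $W_j\otimes E$, where $W_j$ is a finite dimensional $\End_F(M)$-bimodule. For $j=0$, $W_0$ is the radical of $\underline{\End}_F(M)$.

The only simple $\End_F(M)$-bimodule is $K$. A composition series of $W_j$ therefore gives a filtration of $N_j$ by $(1-e)R(1-e)$-subbimodules with factors $E$. These are $R$-subbimodules, because $ReR$ annihilates $N_j$ on both sides and $(1-e)R(1-e)$ surjects onto $R/ReR$.

(3) The map $x\mapsto1_M\otimes x$ is a section.
\end{proof}

Now we prove Theorem \ref{main2}.

\begin{proof}
By Theorem \ref{input}, we can choose $F$ and $M$ above so that $M$ is self-orthogonal. By Proposition \ref{realize}, $(R,e,I)$ satisfies $(\mathrm C_d)$ for every $d\leq\infty$. In particular $R$ has infinite dominant dimension. Since $\ov R=E$, the assertion follows from Theorem \ref{reduction}.
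\end{proof}

\section{Combinatorial description of tilting modules}

We recall the known classification for triangular matrix algebras. By \cite{BRT}, the elements of $\silt_d\mathrm T_{n-1}(K)$ correspond to the $d$-cluster tilting objects of type $A_{n-1}$. These are described by dissections of a polygon \cite{BM,FR}. We put $\mathrm T_0(K):=0$.

\begin{prop}[\cite{BM,BRT,FR}]\label{polygon}
For integers $n,d\geq1$, the set $\silt_d\mathrm T_{n-1}(K)$ is in bijection with the set of dissections of a convex $(dn+2)$-gon into $(d+2)$-gons by non-crossing diagonals. Its cardinality is
\[
\frac1{dn+1}\binom{(d+1)n}{n}.
\]
\end{prop}

Corollary \ref{count} follows from this and Theorem \ref{main2}.

\begin{exam}
Let $R$ be the algebra constructed for Theorem \ref{main2}.
\begin{enumerate}
\item For $E=K$, the basic tilting $R$-modules form an infinite chain $R=T_0>T_1>T_2>\cdots$, where $R$ is taken in its basic form and $\pd T_d=d$.
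\item For $E=\mathrm T_2(K)$, the numbers of basic tilting $R$-modules of projective dimension at most $1,2,3,4$ are $5,12,22,35$.
\end{enumerate}
\end{exam}

Finally we return to Harada algebras. A basic algebra $R$ is a \emph{left Harada algebra} if its indecomposable projective modules can be listed as $P_{ij}$ $(1\leq i\leq m,\ 1\leq j\leq n_i)$ so that $P_{i1}$ is injective and $P_{ij}$ is the radical of $P_{i,j-1}$ for $j\geq2$. We choose $e$ with $eR\simeq\bigoplus_iP_{i1}$, and put $I:=ReR$.

\begin{cor}\label{harada}
Let $d\geq1$ be an integer and $R$ a left Harada algebra of dominant dimension at least $d$. Assume that $N_j=0$ for $1\leq j<d$. Then
\[
\tilt_dR\simeq\prod_{i=1}^m\silt_d\mathrm T_{n_i-1}(K),
\qquad
|\tilt_dR|=\prod_{i=1}^m\frac1{dn_i+1}\binom{(d+1)n_i}{n_i}.
\]
\end{cor}

\begin{proof}
By \cite[Lemma 2.2 and Section 3]{Y}, the non-monic homomorphisms between the $P_{ij}$ span an ideal of $R$. The factor algebra is $\prod_i\mathrm T_{n_i}(K)$, with a basis given by the inclusions $P_{ij}\subset P_{il}$. By \cite[Lemma 2.3 (2)]{Y}, every non-monic homomorphism from $P_{ij}$ to an indecomposable projective module factors through $P_{i1}$. So this ideal is contained in $ReR$, and
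\[
R/ReR\simeq\prod_{i=1}^m\mathrm T_{n_i-1}(K).
\]
The inclusions $P_{ij}\subset P_{il}$ with $j\geq l\geq2$ give the section required in Definition \ref{cond} (3). Conditions (1) and (2) hold by assumption. Now apply Theorem \ref{reduction} and Proposition \ref{polygon}.
\end{proof}

\begin{exam}\
\begin{enumerate}
\item For $d=1$ the hypotheses hold for every left Harada algebra, and we recover Yamaura's product of Catalan numbers \cite{Y}.
\item Let $R=\mathrm T_r(K)/J^n$, where $J$ is the radical, $n\geq2$ and $r\geq d(n-1)+1$. This is a left Harada algebra in which one $n_i$ equals $n$ and the others equal $1$. We have $(1-e)Re=0$, so all $N_j$ vanish.

Number the simple modules so that the simple projective one has number $r$. The injective hull of the $s$-th simple module is projective for $s\geq n$. Every noninjective indecomposable projective module has socle $r$, and each cosyzygy lowers the number of the socle by at most $n-1$. Hence $R$ has dominant dimension at least $d$. By Corollary \ref{harada}, $\tilt_dR$ is classified by the dissections of a $(dn+2)$-gon into $(d+2)$-gons.
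\end{enumerate}
\end{exam}

\end{document}
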